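\documentclass[reqno,a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm-intro}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\tr}{tr}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\renewcommand{\O}{\mathrm O}
\renewcommand{\phi}{\varphi}

\begin{document}
\title[The number of real forms of a rational surface]{The number of real forms of a rational surface:\\ nine, ten and eleven points}
\author{Claude}
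\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the number of real forms of a smooth complex rational surface without automorphisms of positive entropy is bounded in terms of its Picard number. In particular, it is uniformly bounded for blow-ups of $\P^2$ at $r\leq 9$ points. This is optimal: we show that it is unbounded for $r=10$. For every $r\geq 11$, we construct a blow-up of $\P^2$ at $r$ points with infinitely many real forms. The examples known so far required $18$ points.
\end{abstract}
\maketitle

\section*{Introduction}

Non-isomorphic real varieties can have the same complexification $X$; they are then distinct \textit{real forms} of $X$. For $X$ projective, the isomorphism classes of real forms correspond to the \textit{real structures} on $X$, that is, its antiregular involutions, taken up to conjugation by $\Aut X$. Once a real structure $\sigma$ is chosen, the group $G=\langle\sigma\rangle$ acts on $\Aut X$ by conjugation, and these classes are parametrized by $H^1(G,\Aut X)$, see \cite[2.6]{BS}.

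In this article, rational surfaces are complex, smooth and projective. Blown-up points are allowed to be infinitely near, and a blow-up of $\P^2$ at $r$ points has Picard number $r+1$. We study the following problem.

\smallskip
\textbf{Problem.} \textit{How many real forms can a blow-up of $\P^2$ at $r$ points have?}
\smallskip

Kharlamov \cite{Kh} asked whether this number is always finite. Benzerga \cite[Th.~1]{Be} proved that a rational surface with infinitely many real forms is a blow-up of $\P^2$ at $r\geq10$ points and has an automorphism of positive entropy. Its automorphism group must even contain a non-abelian free group, a statement which was extended to all projective varieties in \cite{DGLOWY}. These results give no bound on the number of real forms.

In the other direction, Lesieutre \cite{Le} found the first projective variety with infinitely many real forms, and Dinh and Oguiso \cite{DO} the first surface. Bot \cite{Bot} obtained rational surfaces with at least $N$ real forms by blowing up $5N$ points of a cubic curve. Dinh, Oguiso and Yu \cite{DOY} then answered Kharlamov's question with a rational surface having infinitely many real forms. Their surface is a blow-up of $\P^1\times\P^1$ at $17$ points, so that $r=18$. The recent variant in \cite{DOYZ} has the same Picard number, and we know of no example with fewer points.

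We use the notation of \cite{Be}. The kernel and the image of the action of $\Aut X$ on $\Pic X$ are denoted by $\Aut^{\#}X$ and $\Aut^*X$, so that there is an exact sequence
$$1\longrightarrow \Aut^{\#}X\longrightarrow \Aut X\longrightarrow \Aut^*X\longrightarrow 1 .$$
An automorphism has \textit{positive entropy} if its action on $\Pic X$ has spectral radius greater than $1$. Our main result is the following.

\begin{thm-intro}\label{main}
\leavevmode
\begin{enumerate}
\item There is an absolute constant $c$ with the following property. If a rational surface $X$ of Picard number $\rho$ has more than $c\,6^{\rho^2}$ real forms, then $X$ is a blow-up of $\P^2$ at $r\geq10$ points, and $\Aut X$ contains an automorphism of positive entropy and a non-abelian free group.
\item For every $N$, there is a blow-up of $\P^2$ at $10$ distinct points with at least $N$ real forms.
\item For every $r\geq11$, there is a blow-up of $\P^2$ at $r$ points with infinitely many real forms. Infinitely many of these forms are defined over $\Q$ and belong to a single real deformation class.
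\end{enumerate}
\end{thm-intro}

Assertion (1) makes Benzerga's theorem uniform, and (2) shows that the bound $r\geq10$ is optimal in this uniform statement: \textit{the number of real forms of the blow-ups of $\P^2$ at $r$ points is bounded if and only if $r\leq9$}. By (3), the least $r$ for which infinitely many real forms occur is $10$ or $11$. We do not decide between these two values. We do show that $11$ is optimal if the real structures are required to preserve a common exceptional curve (Theorem \ref{relative}), as they do in \cite{DOY} and in our examples.

The proof of (1) is a quantitative version of the argument in \cite{Be}. For (2), we use the classical description of anticanonical surfaces by their periods \cite{Lo,Mc}. For (3), we blow up points on a rational curve on which an automorphism acts with infinite order, an idea which comes from \cite{Le,DO,DOY}. We apply it to an explicit Coble surface, chosen so that its real forms can be distinguished by contracting their real $(-1)$-curves. No description of the full automorphism group is needed.

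In section \ref{diese} we bound the cohomology of $\Aut^{\#}X$. Theorem \ref{main} is proved in section \ref{proof}, and section \ref{other} deals with real structures preserving an exceptional curve.

\section{A bound for the cohomology of $\Aut^{\#}X$}\label{diese}

Throughout, $G$ is a group of order $2$. If $1\to A\to B\to C\to1$ is an exact sequence of $G$-groups and $b\in Z^1(G,B)$, we write $A_b$ for the group $A$ with the action twisted by $b$. The fibre of $H^1(G,B)\to H^1(G,C)$ containing $b$ is a quotient of $H^1(G,A_b)$, see \cite[I.\S5.5]{SeGC}. Hence
\begin{equation}\label{count}
|H^1(G,B)|\leq |H^1(G,C)|\cdot\sup_b|H^1(G,A_b)| .
\end{equation}

\begin{lem}\label{small}
We have $|H^1(G,A)|\leq2^k$ in each of the following cases:
\begin{enumerate}
\item $A$ is an abelian group generated by $k$ elements, with any action of $G$;
\item $A$ is a finitely generated torsion-free nilpotent group of Hirsch length $k$, with any action of $G$;
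\item $A$ is a connected linear algebraic group whose maximal tori have dimension $k$, and $G$ acts by a real structure.
\end{enumerate}
\end{lem}

\begin{proof}
In case (1), $H^1(G,A)$ is a subquotient of $A$ killed by $2$. Case (2) follows by induction from (1) and \eqref{count}, because the centre of $A$ is characteristic and the quotient by the centre is torsion-free.

In case (3), real unipotent groups have trivial $H^1$, so by \eqref{count} we may assume that $A$ is reductive. There is then a real maximal torus $T$ such that $H^1(G,T)\to H^1(G,A)$ is surjective, see \cite{Bor}. A real torus is a product of split tori, circles and Weil restrictions of $\C^*$, and only the circles contribute to $H^1$, each by a factor $\Z/2\Z$.
\end{proof}

We will use three known results.
\begin{itemize}
\item The group $\Aut^{\#}X$ is linear algebraic, and conjugation by a real structure of $X$ is a real structure on it \cite[\S1]{Be}.
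\item A complex linear algebraic group has a finite subgroup which meets every connected component \cite[Lemme 5.11]{BS}.
\item There is a constant $J$ such that every finite group of birational transformations of $\P^2_{\C}$ has a normal abelian subgroup of index at most $J$ generated by two elements \cite[Th.~5.3]{SeCr}.
\end{itemize}

\begin{prop}\label{autdiese}
Let $\sigma$ be a real structure on a rational surface $X$ and $G=\langle\sigma\rangle$. Then $|H^1(G,\Aut^{\#}X)|\leq16J^2$.
\end{prop}

\begin{proof}
Let $H=\Aut^{\#}X$, with identity component $H^0$. A torus acting faithfully on a surface has dimension at most $2$. For $b\in Z^1(G,H)$, the twisted action on $H^0$ is the conjugation by the real structure $b_\sigma\sigma$ of $X$. Thus $|H^1(G,(H^0)_b)|\leq4$ by Lemma \ref{small}(3).

The group $H/H^0$ is a quotient of a finite subgroup of $\Aut X$. It therefore has a normal abelian subgroup $B$ of index at most $J$ generated by two elements. The subgroup $B\cap\sigma.B$ is normal, $G$-stable, generated by two elements and of index at most $J^2$. By \eqref{count} and Lemma \ref{small}(1), we get $|H^1(G,H/H^0)|\leq4J^2$. We conclude by applying \eqref{count} once more.
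\end{proof}

\section{Proof of the Main Theorem}\label{proof}

\subsection{The uniform bound}
Set $c=16J^2$.

\begin{prop}\label{uniform}
Let $X$ be a rational surface of Picard number $\rho$ with a real structure $\sigma$. Let $A$ be a subgroup of $\Aut X$ which contains $\Aut^{\#}X$ and is normalized by $\sigma$. Suppose that $A$ has no element of positive entropy, or that $A$ contains no non-abelian free group. Then $|H^1(G,A)|\leq c\,6^{\rho^2}$.
\end{prop}

\begin{proof}
Let $A^*\subset\GL_\rho(\Z)$ be the image of $A$, and let $A_3$ be the subgroup of its elements which are congruent to the identity modulo $3$. This subgroup is normal, $G$-stable, torsion-free and of index at most $3^{\rho^2}$. We claim that it is finitely generated and nilpotent, of Hirsch length at most $\rho^2$.

Suppose first that $A$ has no element of positive entropy. If $\lambda$ is an eigenvalue of an element of $A_3$, then $(\lambda-1)/3$ is an algebraic integer all of whose conjugates have absolute value at most $2/3$. Hence $\lambda=1$. By Kolchin's theorem, $A_3$ consists of upper unitriangular matrices in a suitable basis of $\Pic X$, and the claim follows.

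Otherwise, $A$ has an element of positive entropy and contains no non-abelian free group. Then $A^*$ is virtually cyclic, by the Tits alternative for surfaces \cite[Th.~1.6]{Zh} (see also \cite[\S3.2]{Be}). Being torsion-free, $A_3$ is cyclic, and the claim holds again.

Lemma \ref{small}(2) and \eqref{count} now give $|H^1(G,A^*)|\leq3^{\rho^2}2^{\rho^2}$. For $b\in Z^1(G,A)$, the twisted action on $\Aut^{\#}X$ comes from the real structure $b_\sigma\sigma$. The result thus follows from Proposition \ref{autdiese} and \eqref{count}.
\end{proof}

\begin{rmk}\label{fixed}
An automorphism which fixes a non-zero class $D$ with $D^2\geq0$ does not have positive entropy. Indeed, by the Hodge index theorem, it acts by an isometry on the negative definite space $D^\perp$ if $D^2>0$, or $D^\perp/\R D$ if $D^2=0$, and its remaining eigenvalues are equal to $1$.
\end{rmk}

\begin{proof}[Proof of Theorem \ref{main}(1)]
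By Proposition \ref{uniform} with $A=\Aut X$, the group $\Aut X$ contains an element of positive entropy and a non-abelian free group. In particular $\Aut^*X$ is infinite, so $X$ is a blow-up of $\P^2$ at $r$ points by \cite[Lemma 1.1, Cor.~1.2]{Ha}. Remark \ref{fixed} applied to $K_X$ gives $K_X^2=9-r<0$.
\end{proof}

\subsection{Ten points}
Let $\Z^{1,10}$ be the lattice with orthogonal basis $e_0,\dots,e_{10}$, where $e_0^2=1$ and $e_i^2=-1$ for $i\geq1$. Let $\E$ be the orthogonal complement of $-3e_0+e_1+\dots+e_{10}$. It has the basis
$$\alpha_0=e_0-e_1-e_2-e_3,\qquad \alpha_i=e_i-e_{i+1}\quad(1\leq i\leq9).$$
The reflections in the $\alpha_i$ generate the Weyl group $W$, which is the group of all isometries of $\E$ preserving each half of the positive cone \cite[Ch.~27]{CS}.

We have an orthogonal decomposition $\E=U\oplus E_8$. Here $E_8$ is spanned by $\alpha_0,\dots,\alpha_7$, and $U$ is spanned by
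$$f=3e_0-e_1-\dots-e_8-e_9,\qquad f'=3e_0-e_1-\dots-e_8-e_{10},$$
which satisfy $f^2=f'^2=0$ and $f\cdot f'=1$. Let $\beta\in W$ be the involution equal to $1$ on $U$ and to $-1$ on $E_8$. Its centralizer in $\O(\E)$ is the \textit{finite} group $\Phi=\O(U)\times\O(E_8)$.

Let $\Gamma\subset\P^2$ be the nodal cubic whose smooth points are $\gamma(z)=[z:z^2:z^3-1]$, for $z\in\C^*$. Three smooth points are cut out by a line if and only if their parameters have product $1$. The map $\sum n_i\gamma(z_i)\mapsto\prod z_i^{n_i}$ identifies $\Pic^0\Gamma$ with $\C^*$.

We call a homomorphism $\phi:\E\to\C^*$ \textit{generic} if $\phi(\alpha)\neq1$ whenever $\alpha^2=-2$. For such a $\phi$, choose $z_1,\dots,z_{10}\in\C^*$ with
$$(z_1z_2z_3)^{-1}=\phi(\alpha_0),\qquad z_i/z_{i+1}=\phi(\alpha_i)\quad(1\leq i\leq 9).$$
The $z_i$ are determined up to a common cube root of unity, so the points $\gamma(z_i)$ are determined up to a projective transformation. They are distinct and no three of them are collinear. Let $X_\phi$ be their blow-up, and identify $\Pic X_\phi$ with $\Z^{1,10}$ in the usual way. The strict transform of $\Gamma$, still denoted by $\Gamma$, is an anticanonical curve, and $\phi$ is the restriction map $\E\to\Pic^0\Gamma$. The following lemma is classical (compare \cite{Lo,Mc}).

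\begin{lem}\label{periods}
Let $\phi$ and $\psi$ be generic.
\begin{enumerate}
\item An isomorphism $X_\phi\to X_\psi$ induces an isometry $w$ of $\E$ such that $\psi\circ w=\phi^{\pm1}$.
\item If $w\in W$ and $\psi\circ w=\phi$, then $w$ is induced by an isomorphism $X_\phi\to X_\psi$.
\item If $\overline\phi=\phi\circ\beta$, then $X_\phi$ has a real structure which acts on $\E$ by $\beta$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Since $\Gamma$ is irreducible and $\Gamma^2=-1$, it is the only anticanonical curve. An isomorphism therefore maps $\Gamma$ to $\Gamma$, and it acts on $\Pic^0\Gamma=\C^*$ by $z\mapsto z^{\pm1}$.

(2) Genericity is invariant under $W$, so it is enough to treat the reflection $w$ in $\alpha_i$. For $i\geq1$, we renumber the points. For $i=0$, we use the quadratic transformation based at the first three points. Since no three of the points are collinear, it gives a morphism $X_\phi\to\P^2$ which contracts ten disjoint $(-1)$-curves, of classes $w(e_1),\dots,w(e_{10})$. This morphism maps $\Gamma$ isomorphically onto a nodal cubic. All nodal cubics are projectively equivalent, and $\gamma(z)\mapsto\gamma(1/z)$ is a projective transformation. We may therefore assume that the image is $\Gamma$ and that the induced map on $\Pic^0\Gamma$ is the identity. The ten new points then define $X_{\phi\circ w}=X_\psi$.

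(3) The complex conjugation of $\P^2$ induces an antiregular isomorphism $X_\phi\to X_{\overline\phi}$ which preserves each class $e_i$. Composing it with the isomorphism $X_{\overline\phi}\to X_\phi$ given by (2), we obtain an antiregular automorphism $\sigma$ which acts by $\beta$. Its square acts trivially on $\Pic X_\phi$, so it comes from an automorphism of $\P^2$ fixing the ten points. Hence $\sigma^2$ is the identity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(2)]
Let $m$ be a positive even integer. Every even negative definite lattice of rank at most $4$ embeds primitively into $E_8$, see \cite[Th.~1.12.4]{Ni}. So there is a basis $a,b,v_1,\dots,v_6$ of $E_8$ with
$$a^2=-8,\qquad b^2=-2m^2,\qquad a\cdot b=0 .$$
Let $\zeta$ be a primitive $m$-th root of unity, and let $t_1,\dots,t_6$ be multiplicatively independent complex numbers of absolute value $1$. Define $\phi$ by
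$$\phi(f)=2,\quad\phi(f')=1/2,\quad\phi(a)=\zeta,\quad\phi(b)=1,\quad\phi(v_i)=t_i .$$
Every element of $\ker\phi$ has the form $x(f+f')+ya+zb$. Its square $2x^2-8y^2-2m^2z^2$ cannot be $-2$, since $x^2\not\equiv-1\pmod4$. Thus $\phi$ is generic.

The vector $\ell=m(f+f')+b$ satisfies $\ell^2=0$, $\ell\cdot a=0$ and $\phi(\ell)=1$. The Eichler transvection
$$T(v)=v+(v\cdot\ell)\,a-(v\cdot a)\,\ell-\tfrac12a^2\,(v\cdot\ell)\,\ell$$
is an isometry of $\E$ which fixes $\ell$, so it belongs to $W$. The generic homomorphisms $\phi_n=\phi\circ T^n$ are given by
$$\phi_n(v)=\phi(v)\,\zeta^{\,n(v\cdot\ell)} .$$
By Lemma \ref{periods}(2), all the surfaces $X_{\phi_n}$ are isomorphic to $X_\phi$.

For $v\in U$, the integer $v\cdot\ell$ is divisible by $m$. Hence $\phi_n$ takes real values on $U$ and values of absolute value $1$ on $E_8$, which means that $\overline{\phi_n}=\phi_n\circ\beta$. Lemma \ref{periods}(3) provides a real structure $\sigma_n$ on $X_{\phi_n}$ which acts by $\beta$.

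Since $b$ is primitive in the unimodular lattice $E_8$, some $v\in E_8$ satisfies $v\cdot\ell=1$. So $\phi_0,\dots,\phi_{m-1}$ are distinct. An isomorphism between $(X_{\phi_n},\sigma_n)$ and $(X_{\phi_{n'}},\sigma_{n'})$ induces an isometry of $\E$ which commutes with $\beta$. By Lemma \ref{periods}(1), and because $-1\in\Phi$, the homomorphisms $\phi_n$ and $\phi_{n'}$ then lie in the same $\Phi$-orbit. Therefore $X_\phi$ has at least $m/|\Phi|$ real forms, and $m$ is arbitrarily large.
\end{proof}

\subsection{Eleven points or more}
Let $u,v,x,y$ be coordinates of weights $1,1,2,3$, and set
$$q=(3u-v)(u-3v),\qquad Q=x^2-(u^2+v^2)x-q^2,\qquad F_\delta=(x+uv)\,Q+\delta^2u^3vx .$$
For a real number $\delta$, let $S\subset\P(1,1,2,3)$ be the surface $y^2=F_\delta$, and let $\sigma$ be its natural real structure.

\begin{lem}\label{delpezzo}
If $\delta>0$ is small enough, then $S$ is a del Pezzo surface of degree $1$ and $(\Pic S)^\sigma=\Z K_S$.
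\end{lem}

\begin{proof}
The surface $S$ is the double cover of the cone $\P(1,1,2)$ branched along the vertex and along the curve $B_\delta=\{F_\delta=0\}$, which avoids the vertex. It is a del Pezzo surface of degree $1$ as soon as $B_\delta$ is smooth.

The curve $B_0$ is the union of $\{x=-uv\}$ and $\{Q=0\}$. The first curve is smooth. So is the second, because its discriminant
$$(u^2+v^2)^2+4q^2=(u^2+v^2+2iq)(u^2+v^2-2iq)$$
has four distinct roots. The two curves meet above the zeros of the quartic form
$$h=q^2-u^2v^2-uv(u^2+v^2).$$
At $u/v=0,\frac13,1,3,\infty$, the signs of $h$ are $+,-,+,-,+$. So the two curves cross transversally at four real points, where $uv\neq0$, and these are the only singular points of $B_0$. At each of them we have $u^3vx=-u^4v^2<0$. Hence $B_\delta$ is smooth for small $\delta>0$.

We now compute the Euler characteristic of $S(\R)$. The real locus of the cone, with the vertex removed, is a cylinder $\P^1(\R)\times\R$, on which we normalize $u^2+v^2=1$. The equation $Q=0$ has two real solutions $x_-\leq0$ and $x_+\geq1$, while $|uv|\leq\frac12$. The set $\{F_0\geq0\}$ is thus the disjoint union of the half-cylinder $\{x\geq x_+\}$ and of the region between the graphs of $x_-$ and $-uv$. This region is a necklace of four closed discs which touch at the four nodes.

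Since $u^3vx$ is negative at the nodes, the discs separate for small $\delta>0$, and $\{F_\delta\geq0\}$ is the disjoint union of a half-cylinder and four closed discs. The preimage in $S(\R)$ of each disc is a sphere. The preimage of the half-cylinder has Euler characteristic with compact support equal to $0$, and there is one real point above the vertex. Therefore $\chi(S(\R))=9$.

The action of $\sigma$ on $H^2(S,\Z)$ is the opposite of its action on $\Pic S$. The Lefschetz formula gives $9=2-\tr(\sigma|\Pic S)$, so this trace is $-7$. As $\Pic S$ has rank $9$, its invariant sublattice has rank $1$. It contains the primitive class $K_S$, and the lemma follows.
\end{proof}

From now on, we fix a rational number $\delta$ as in Lemma \ref{delpezzo}. The curve $C_S=\{x=0\}\in|-2K_S|$ has equation $y^2=-uvq^2$. It is irreducible, and its singular points are two ordinary nodes
$$p=(3:1:0:0),\qquad p'=(1:3:0:0).$$
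Its normalization is
$$\nu:\P^1\to C_S,\qquad \nu(z)=\bigl(-z^2:1:0:z(z^2+3)(3z^2+1)\bigr),$$
with $\nu^{-1}(p)=\{\pm i\sqrt3\}$ and $\nu^{-1}(p')=\{\pm i/\sqrt3\}$.

Let $Y$ be the blow-up of $S$ at $p$ and $p'$, with exceptional curves $E$ and $E'$. The strict transform $C$ of $C_S$ is a smooth rational curve in $|-2K_Y|$ with $C^2=-4$, so $Y$ is a Coble surface of Picard number $11$. We use $z$ as a coordinate on $C$.

\begin{lem}\label{translation}
The complex surface $Y$ has an automorphism $\tau$ which preserves $C$ and acts on it by $z\mapsto9z$.
\end{lem}

\begin{proof}
The automorphism will be a translation along a Halphen pencil, as in \cite{CD}.

\textbf{Step 1: a genus one fibration.}
We have $F_\delta(u,v,-uv)=-\delta^2u^4v^2$, so $S$ contains the curve
$$L=\{x=-uv,\ y=i\delta u^2v\}.$$
It is smooth and rational with $-K_S\cdot L=1$, hence it is a $(-1)$-curve. It avoids $p$ and $p'$, and we regard it as a curve on $Y$. It meets $C$ at the two points $z=0$ and $z=\infty$, transversally because $L\cdot C=2$.

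Let $Y\to Y_0$ be the contraction of $L$. Then $K_{Y_0}^2=0$. The image $C_0\in|-2K_{Y_0}|$ of $C$ is an irreducible curve with one ordinary node, obtained by identifying $0$ and $\infty$.

By Riemann--Roch, there is a divisor $D\in|-K_{Y_0}|$. The curve $C_0$ is not a component of $D$, since $D-C_0\sim K_{Y_0}$ is not effective. As $C_0\cdot D=0$, the two curves are disjoint. So $C_0$ and $2D$ span a pencil without base points, which defines a morphism $\pi:Y_0\to\P^1$. Its fibres are connected because $C_0$ is integral, and the general one has genus $1$ by adjunction. Every $(-1)$-curve has degree $2$ on the fibres, so $\pi$ is relatively minimal.

\textbf{Step 2: the translation.}
The curves $E$ and $E'$ are disjoint from $L$, and we regard them as curves on $Y_0$. The divisor $M=E-E'$ has degree $0$ on the fibres of $\pi$. The rule $\tau(P)\sim P+M$ defines an automorphism of the generic fibre. By the uniqueness of the relatively minimal model \cite[III.8]{BHPV}, it extends to an automorphism $\tau$ of $Y_0$ with $\pi\circ\tau=\pi$. This automorphism preserves $C_0$ and fixes its node, so it lifts to $Y$.

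\textbf{Step 3: the action on $C$.}
Let $P$ be a smooth point of $C_0$, and let $\Sigma$ be a local holomorphic section of $\pi$ through $P$. Then $\tau(\Sigma)$ is a local section through $\tau(P)$. The line bundle $\mathcal O(\tau(\Sigma)-\Sigma-M)$ is trivial on the smooth fibres near $C_0$. By semicontinuity, its restriction to $C_0$ has a non-zero section. This restriction has degree $0$ and $C_0$ is integral, so it is trivial. Thus $\tau(P)\sim P+M|_{C_0}$.

A divisor $\sum n_j[z_j]$ of degree $0$ on the smooth locus of $C_0$ is principal if and only if $\prod(z-z_j)^{n_j}$ takes the same value at $0$ and $\infty$, that is, if and only if $\prod z_j^{n_j}=1$. Since
$$M|_{C_0}=[i\sqrt3]+[-i\sqrt3]-[i/\sqrt3]-[-i/\sqrt3],$$
the automorphism $\tau$ multiplies $z$ by $3/(1/3)=9$.
\end{proof}

Fix an integer $k\geq1$. For a real number $s\geq1$, let $X_s$ be the blow-up of $Y$ at the points $z=s,2s,\dots,ks$ of $C$. Equivalently, $X_s$ is the blow-up of $S$ at the $k+2$ distinct real points
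$$p,\quad p',\quad\nu(s),\quad\nu(2s),\quad\dots,\quad\nu(ks).$$
It inherits a real structure $\sigma_s$ from $S$. As a complex surface, it is a blow-up of $\P^2$ at $10+k$ points.

\begin{lem}\label{distinct}
The real surfaces $(X_s,\sigma_s)$, for $s\geq1$, are pairwise non-isomorphic.
\end{lem}

\begin{proof}
We first show that the $k+2$ exceptional curves $E_j$ of $X_s\to S$ are the only $(-1)$-curves preserved by $\sigma_s$. Suppose that $R$ is another one. By Lemma \ref{delpezzo}, we can write $R\sim-dK_S-\sum m_jE_j$, where $m_j=R\cdot E_j\geq0$. The equality $K_{X_s}\cdot R=-1$ gives $d=1+\sum m_j$. Then
$$R^2=\Bigl(1+\sum m_j\Bigr)^2-\sum m_j^2\geq1,$$
which is a contradiction.

A real isomorphism $X_s\to X_{s'}$ therefore descends to an automorphism $\theta$ of $S$ which maps the first set of $k+2$ points onto the second. The Bertini involution $\iota:y\mapsto-y$ is the deck transformation of the map given by $|-2K_S|$, so it commutes with $\theta$. It fixes $p$ and $p'$ and sends $\nu(z)$ to $\nu(-z)$, so it moves the other $k$ points. Consequently $\theta$ preserves $\{p,p'\}$ and lifts to $Y$. The lift preserves $C$, which is the only member of $|-2K_Y|$.

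The restriction of $\theta$ to $C$ commutes with $z\mapsto-z$, so it has the form $z\mapsto\lambda z^{\pm1}$. It preserves the set $\{\pm i\sqrt3,\pm i/\sqrt3\}$, so $|\lambda|=1$. In particular, it preserves the function $\bigl|\log|z|\bigr|$. Comparing the maxima of this function on $\{s,\dots,ks\}$ and on $\{s',\dots,ks'\}$, we obtain $s=s'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(3)]
Take $k=r-10$. By Lemma \ref{translation}, the automorphism $\tau^n$ induces an isomorphism of complex surfaces $X_1\to X_{9^n}$ for every $n\geq0$. So the real surfaces $(X_{9^n},\sigma_{9^n})$ are real forms of $X_1$, and they are pairwise non-isomorphic by Lemma \ref{distinct}. They are blow-ups of $S$ at rational points, hence they are defined over $\Q$. Finally, they are all members of the connected family of real surfaces $(X_s,\sigma_s)_{s\geq1}$.
\end{proof}

\section{Real structures preserving an exceptional curve}\label{other}

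The real structures just constructed are all lifted from a surface with smaller Picard number. For such real structures, we can determine the threshold exactly.

\begin{thm}\label{relative}
Let $r$ be a positive integer. The following are equivalent:
\begin{enumerate}
\item there is a rational surface of Picard number $r+1$ with infinitely many non-equivalent real structures, all of which preserve the same $(-1)$-curve;
\item $r\geq11$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $r\geq11$ and $k=r-10$. Transport the real structures $\sigma_{9^n}$ to $X_1$ by means of $\tau^n$. They are pairwise non-equivalent, and they all preserve the exceptional curve above the point $z=1$ of $C$.

Now let $X$ be a rational surface of Picard number $\rho=r+1\leq11$, and let $\sigma$ be a real structure preserving a $(-1)$-curve $E$. The stabilizer $A$ of $E$ in $\Aut X$ contains $\Aut^{\#}X$ and is normalized by $\sigma$. It fixes the class $K_X-E$, which is the pull-back of the canonical class of the surface obtained by contracting $E$. This class is non-zero and has square $11-\rho\geq0$. By Remark \ref{fixed}, the group $A$ has no element of positive entropy.

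Every real structure preserving $E$ is of the form $a\sigma$, where $a\in A$ defines a cocycle, and cohomologous cocycles give equivalent real structures. By Proposition \ref{uniform}, these real structures fall into at most $c\,6^{\rho^2}$ equivalence classes.
\end{proof}

\begin{rmk}
It remains open whether a blow-up of $\P^2$ at exactly $10$ points can have infinitely many real forms. By Theorem \ref{relative}, such an example cannot be obtained by lifting real structures to the blow-up of a point. On the other hand, by Theorem \ref{main}(2), a proof of finiteness cannot provide a bound which is independent of the ten points.
\end{rmk}

\begin{thebibliography}{DGLOWY}

\bibitem[BHPV]{BHPV} W.~Barth, K.~Hulek, C.~Peters, A.~Van de Ven, \emph{Compact complex surfaces}, 2nd ed., Springer, 2004.

\bibitem[Be]{Be} M.~Benzerga, \emph{Real structures on rational surfaces and automorphisms acting trivially on Picard groups}, Math. Z. \textbf{282} (2016), 1127--1136; arXiv:1409.3490.

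\bibitem[BS]{BS} A.~Borel, J.-P.~Serre, \emph{Th\'eor\`emes de finitude en cohomologie galoisienne}, Comment. Math. Helv. \textbf{39} (1964), 111--164.

\bibitem[Bor]{Bor} M.~Borovoi, \emph{Galois cohomology of reductive algebraic groups over the field of real numbers}, Commun. Math. \textbf{30} (2022), no.~3, 191--201.

\bibitem[Bot]{Bot} A.~Bot, \emph{Real forms on rational surfaces}, arXiv:2103.00909.

\bibitem[CD]{CD} S.~Cantat, I.~Dolgachev, \emph{Rational surfaces with a large group of automorphisms}, J. Amer. Math. Soc. \textbf{25} (2012), 863--905.

\bibitem[CS]{CS} J.~H.~Conway, N.~J.~A.~Sloane, \emph{Sphere packings, lattices and groups}, 3rd ed., Springer, 1999.

\bibitem[DGLOWY]{DGLOWY} T.-C.~Dinh, C.~Gachet, H.-Y.~Lin, K.~Oguiso, L.~Wang, X.~Yu, \emph{Smooth projective surfaces with infinitely many real forms}, Ann. Sc. Norm. Super. Pisa Cl. Sci. \textbf{26} (2025), 2311--2349.

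\bibitem[DO]{DO} T.-C.~Dinh, K.~Oguiso, \emph{A surface with discrete and nonfinitely generated automorphism group}, Duke Math. J. \textbf{168} (2019), 941--966.

\bibitem[DOY]{DOY} T.-C.~Dinh, K.~Oguiso, X.~Yu, \emph{Smooth complex projective rational surfaces with infinitely many real forms}, J. Reine Angew. Math. \textbf{794} (2023), 267--280.

\bibitem[DOYZ]{DOYZ} T.-C.~Dinh, K.~Oguiso, X.~Yu, Q.~Zhou, \emph{A rational surface with discrete and non-finitely generated automorphism group}, arXiv:2609.40045.

\bibitem[Ha]{Ha} B.~Harbourne, \emph{Rational surfaces with infinite automorphism group and no antipluricanonical curve}, Proc. Amer. Math. Soc. \textbf{99} (1987), 409--414.

\bibitem[Kh]{Kh} V.~Kharlamov, \emph{Topology, moduli and automorphisms of real algebraic surfaces}, Milan J. Math. \textbf{70} (2002), 25--37.

\bibitem[Le]{Le} J.~Lesieutre, \emph{A projective variety with discrete, non-finitely generated automorphism group}, Invent. Math. \textbf{212} (2018), 189--211.

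\bibitem[Lo]{Lo} E.~Looijenga, \emph{Rational surfaces with an anti-canonical cycle}, Ann. of Math. \textbf{114} (1981), 267--322.

\bibitem[Mc]{Mc} C.~T.~McMullen, \emph{Dynamics on blowups of the projective plane}, Publ. Math. IH\'ES \textbf{105} (2007), 49--89.

\bibitem[Ni]{Ni} V.~V.~Nikulin, \emph{Integral symmetric bilinear forms and some of their applications}, Math. USSR Izv. \textbf{14} (1980), 103--167.

\bibitem[Se1]{SeGC} J.-P.~Serre, \emph{Galois cohomology}, Springer, 2002.

\bibitem[Se2]{SeCr} J.-P.~Serre, \emph{A Minkowski-style bound for the orders of the finite subgroups of the Cremona group of rank 2 over an arbitrary field}, Mosc. Math. J. \textbf{9} (2009), 183--198.

\bibitem[Zh]{Zh} D.-Q.~Zhang, \emph{Automorphism groups and anti-pluricanonical curves}, Math. Res. Lett. \textbf{15} (2008), 163--183.

\end{thebibliography}
\end{document}
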